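# Surface Superconductivity in Quantizing Magnetic Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bogoliubov–de Gennes equations with a hard wall develop superconductivity at the wall before they do so in the bulk, with the Landau levels and edge states treated exactly. For the BCS cutoff this holds at every field, positive temperature and coupling, and so on every re-entrant branch of $H_{c2}$. The instability then leads to a self-consistent surface sheath. For the quasiparticle cutoff of Troy and Dorsey the ordering of the instabilities holds whenever the cyclotron frequency is below the Debye frequency. In the re-entrant regime we also determine the size of the effect. If the Landau level is more than half filled, $T_{c3}/T_{c2}-1=g^{s^2/2+o(1)}$ at weak coupling $g$, with an explicit filling-dependent $s\in(0,1)$. Otherwise it is at most $g^{1-o(1)}$.

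---

In 1963 Saint-James and de Gennes [1] deduced from Ginzburg–Landau (GL) theory that a surface remains superconducting up to a field $H_{c3}=1.695\,H_{c2}$. Their result was later extended to low temperatures within the quasiclassical approximation [2–4], which ignores Landau quantization. Troy and Dorsey [5] removed this approximation. They solved the Bogoliubov–de Gennes (BdG) equations numerically, with wavefunctions vanishing at a wall, and found a surface sheath above $H_{c2}$ for one set of material parameters. More recently Samoilenka and Babaev [6] showed that a wall can raise the critical temperature even in zero field, and studied the consequences for $H_{c3}$ at the GL level. The zero-field effect has been proved at weak coupling [7,8].

To our knowledge, three questions raised in Ref. [5] are still open once Landau quantization is retained. (1) Is the sheath a general property of the microscopic equations? A hard wall raises every one-electron energy, so the GL argument has no direct analogue. (2) In high fields the bulk theory predicts a sequence of re-entrant superconducting lobes [9–11]. Does the surface order first there as well? (3) By what mechanism do edge states favor pairing?

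In this Letter we answer these questions analytically. After setting up the pair kernel, we derive two facts about edge states. We then prove that the surface instability precedes the bulk one (Theorem 1), find the exponent of the enhancement in the re-entrant regime (Theorem 2), and construct the nonlinear sheath (Theorem 3).

## The Bogoliubov–de Gennes Equations

We set $\hbar=k_B=1$ and measure energies in units of $\omega_c$ and lengths in units of the magnetic length. The electrons occupy the half-plane $x>0$, and $\mathbf A=(0,Hx,0)$ is the applied potential. The normal states are $e^{iqy}\varphi_{n,q}(x)$, where the $\varphi_{n,q}$ are the real normalized eigenfunctions of

$$\mathcal H_q=-\tfrac12\partial_x^2+\tfrac12(x-q)^2,\qquad \varphi(0)=0 .$$

Their energies relative to the Fermi level $\mu$ are

$$\xi_n(q)=\xi_n+\varepsilon_n(q),\qquad \xi_n=n+\tfrac12-\mu .$$

Each $\varepsilon_n$ is smooth, has negative derivative, and falls from $+\infty$ to $0$ as $q$ increases [12,13].

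The pair potential obeys $\Delta(\mathbf r)=g\sum_{\epsilon_i>0}u_i v_i^*\tanh(\epsilon_i/2T)$, which needs a cutoff. Let $w$ be even, with $0\le w\le1$, positive for $|E|<\omega_D$ and zero for $|E|>\omega_D$. It may be smooth, or it may be the sharp step, in which case we assume that no $\xi_n$ equals $\pm\omega_D$. We treat both standard ways of using it:

* **Cutoff B** (BCS): each electron in the interaction carries a factor $w^{1/2}$ of its normal-state energy.
* **Cutoff Q** (Ref. [5]): each term of the gap equation carries the factor $w(\epsilon_i)$.

For $\Delta(\mathbf r)=e^{2iXy}\Delta(x)$ the linearized equation is $\Delta=gK_X\Delta$, with

$$K_X=\sum_{n,m}\int\frac{dk}{2\pi}\,F\big(\xi_n(X-k),\xi_m(X+k)\big)\,|v_{nm}\rangle\langle v_{nm}|,\qquad v_{nm}=\varphi_{n,X-k}\,\varphi_{m,X+k}. \tag{1}$$

Writing $\tau(E)=\frac12\tanh(E/2T)$ and $\Phi=w\tau$, the two cutoffs give

$$F_B=w(a)w(b)\,\Pi(a,b),\qquad \Pi(a,b)=\frac{\tau(a)+\tau(b)}{a+b},\qquad F_Q=\frac{\Phi(a)+\Phi(b)}{a+b}. \tag{2}$$

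For a sharp step, $F_Q$ is singular at $(\pm\omega_D,\mp\omega_D)$. We use this case only at large $X$, where those points are not reached. Concavity of $\tau$ on $E>0$ gives

$$0<\Pi(a,b)\le \frac{2\tau(M)}{M}\le\frac{C}{T+M},\qquad M=\max(|a|,|b|). \tag{3}$$

Let $\chi(X)$ be the top of the spectrum of $K_X$, and let $\chi_s=\sup_X\chi(X)$. The normal half-plane is unstable when $g\chi_s>1$.

In the bulk, $\varphi_{n,q}(x)$ is replaced by the Hermite function $h_n(x-q)$. Put $\eta=x-X$ and $\psi_N(\eta)=2^{1/4}h_N(\sqrt2\eta)$. The transformation to center-of-mass and relative oscillators [10] reads

$$h_n(\eta+k)h_m(\eta-k)=2^{-1/2}\sum_{N=0}^{n+m}B^N_{nm}\,\psi_N(\eta)\,\psi_{n+m-N}(k),\qquad \sum_N(B^N_{nm})^2=1. \tag{4}$$

The bulk kernel $K_\infty$ therefore has eigenfunctions $\psi_N$, with eigenvalues

$$\kappa_N=\frac1{4\pi}\sum_{n,m}F(\xi_n,\xi_m)(B^N_{nm})^2 .$$

The bulk phase boundary is $g\chi_b=1$, where $\chi_b=\sup_N\kappa_N$. We assume $\chi_b>0$, since otherwise the bulk is never unstable. The supremum is then attained, because $B^N_{nm}=0$ for $n+m<N$ and $F=O(1/(n+m))$, so that $\kappa_N\to0$.

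## Method of Solution

We place a bulk pair far from the wall and find the sign of the exponentially small change in its susceptibility. This strategy is familiar from the linear GL problem [14], and bulk trial states are also used in Ref. [8]. Here the sign is decided by a logarithmic term in the edge wavefunctions.

Throughout, $C$ and $c$ are positive constants, and $\mathcal P$ is a polynomial bound that may change from line to line. Let $D_\nu(\zeta)=U(-\nu-\frac12,\zeta)$ and $V_\nu(\zeta)=V(-\nu-\frac12,\zeta)$ be the parabolic cylinder functions. We use the following formulas (Ref. [15], §§12.2, 12.9):

$$D_\nu(\zeta)=\zeta^\nu e^{-\zeta^2/4}[1+O(\zeta^{-2})],\qquad V_\nu(\zeta)=\sqrt{2/\pi}\,\zeta^{-\nu-1}e^{\zeta^2/4}[1+O(\zeta^{-2})]\qquad(\zeta\to+\infty), \tag{5}$$

$$D_\nu(-\zeta)=\cos(\pi\nu)D_\nu(\zeta)+\frac{\pi V_\nu(\zeta)}{\Gamma(-\nu)},\qquad D_\nu V_\nu'-D_\nu'V_\nu=\sqrt{2/\pi}. \tag{6}$$

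Equation (5) is uniform for $\nu$ in compact subsets of $\mathbb C$, so by Cauchy's formula it may be differentiated in $\nu$. Together with the recurrence relations, (5) and (6) show that $D_\nu(\sqrt2t)$ and its derivatives in $t$ and $\nu$ are bounded by $\mathcal P(t)e^{-t|t|/2}$. We set $U_\nu(t)=[\sqrt\pi\,\Gamma(1+\nu)]^{-1/2}D_\nu(\sqrt2t)$, so that $U_n=h_n$.

**Lemma 1.** *Let $\varepsilon=\varepsilon_n(q)$ and $t=x-q$. As $q\to\infty$,*

$$\varepsilon=\frac{2^n q^{2n+1}e^{-q^2}}{n!\sqrt\pi}\,[1+o(1)],\qquad \varphi_{n,q}(x)=\alpha\,U_{n+\varepsilon}(t),\qquad \alpha=e^{\varepsilon[\ln q+O(1)]}. \tag{7}$$

*Consequently, for $x>0$,*

$$|\varphi_{n,q}(x)-h_n(t)|\le\mathcal P(q,t)\,e^{-q^2-t|t|/2}\quad(q\ge q_0),\qquad |\varphi_{n,q}(x)|\le\mathcal P(t)\,e^{-t^2/2}. \tag{8}$$

*The second bound is uniform over all states below any fixed energy.*

The formula for $\varepsilon$ is known [13]. What we need in addition is the logarithm in $\alpha$.

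*Proof.* Put $\nu=n+\varepsilon$, $\zeta=\sqrt2q$ and $Y=D_\nu(\zeta)/[\Gamma(1+\nu)V_\nu(\zeta)]$. By (6),

$$D_\nu(-\zeta)=\Gamma(1+\nu)V_\nu(\zeta)\cos(\pi\nu)\,[Y-\tan\pi\nu].$$

The boundary condition is thus $\tan\pi\varepsilon=Y$, and (5) gives the formula for $\varepsilon$.

Differentiating the oscillator equation in $\nu$ shows that $u=D_\nu(\sqrt2t)$ satisfies $u^2=-\frac12(u\,\partial_\nu u'-u'\partial_\nu u)'$. Hence

$$\int_{-q}^\infty u^2dt=2^{-1/2}\,\partial_\nu[D_\nu(-\zeta)]\;\partial_\zeta[D_\nu(-\zeta)]=\sqrt\pi\,\Gamma(1+\nu)\Big[1-\frac{\cos^2\pi\nu}{\pi}\,\partial_\nu Y\Big],$$

where the Wronskian was used to evaluate $\partial_\zeta Y$. By (5), $\partial_\nu Y=Y[2\ln q+O(1)]$, which gives $\alpha$.

The bound on $\partial_\nu U_\nu$ now yields (8) for $q\ge q_0$. For the remaining states of bounded energy, $q$ and $\nu$ lie in compact sets, and (5) applies directly. ∎

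A useful consequence is the following. If $|F|\le1$, and $F$ vanishes unless one of its arguments lies in $[-\omega_D,\omega_D]$, then

$$\|K_X\|\le C\quad\text{uniformly in }X. \tag{9}$$

Indeed, Bessel's inequality gives $\sum_m\langle\Delta,v_{nm}\rangle^2\le\|\Delta\varphi_{n,X-k}\|^2$, and this can be integrated over $k$ using (8).

**Lemma 2.** *For $k\ge0$ and $\nu$ near $n$, let $M_\nu(k)=\int_{\mathbb R}\psi_N(\eta)U_\nu(\eta+k)h_m(\eta-k)\,d\eta$. Then $|M_\nu|+|\partial_\nu M_\nu|\le\mathcal P(k)e^{-k^2}$. If $B^N_{nm}\neq0$, there is a $k_0\geq 1$ such that*

$$M_{n+\varepsilon}(k)=M_n(k)\,e^{\varepsilon[\ln k+O(1)]}\qquad(k\ge k_0,\ \varepsilon\text{ small}). \tag{10}$$

*Proof.* The integrand and its $\nu$-derivative are bounded by $\mathcal Pe^{-2\eta^2-k^2}$ for $\eta\ge-k$, and by $\mathcal Pe^{-\eta^2+2\eta k}$ for $\eta<-k$. This proves the first claim.

The product $U_\nu(\eta+k)h_m(\eta-k)$ solves the eigenvalue equation of $-\frac14(\partial_\eta^2+\partial_k^2)+\eta^2+k^2$ with eigenvalue $\nu+m+1$. Integrating by parts against $\psi_N$, we obtain

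$$\big(-\tfrac14\partial_k^2+k^2\big)M_\nu=\big(\nu+m-N+\tfrac12\big)M_\nu .$$

Since $M_\nu$ decays, $M_\nu(k)=\gamma(\nu)D_{\nu+m-N}(2k)$. The coefficient $\gamma$ is analytic, and $\gamma(n)\ne0$ by (4). Equation (10) now follows from (5). ∎

## Nucleation at Arbitrary Field

**Theorem 1.** *Fix the field, $T>0$ and $\mu$. Suppose that either*

*(a) $F$ is nonnegative and bounded, vanishes when either argument exceeds some constant, and is Lipschitz near each point $(\xi_n,\xi_m)$, as is always true of $F_B$; or*

*(b) $F=F_Q$, and the highest Landau level with $\xi_n<\omega_D$ has $\xi_n>0$, as is always true when $\omega_c<\omega_D$.*

*Then $\chi(X)\ge\chi_b+e^{-2X^2/3}$ for all sufficiently large $X$. In particular, $\chi_s>\chi_b$.*

*Proof.* Choose $N$ with $\kappa_N=\chi_b$, and let $\Delta$ be $\psi_N(x-X)$ restricted to $x>0$. Since $\|\Delta\|\le1$, it suffices to bound $\langle\Delta,K_X\Delta\rangle$ from below. Write $A_{nm}(k)=\langle\Delta,v_{nm}\rangle$, and let $A^0_{nm}(k)$ be its bulk value.

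Let $0\le k\le4X/5$, $q=X-k$, $q'=X+k$ and $\varepsilon=\varepsilon_n(q)$. By (8), replacing $\varphi_{m,q'}$ by $h_m$ changes $A_{nm}$ by at most

$$e^{-q'^2}\int\mathcal P\,e^{-\eta^2+(\eta-k)^2/2}\,d\eta\le\mathcal P(X)e^{-q'^2+k^2}\le\mathcal P(X)e^{-X^2}.$$

Extending the integral to $x<0$ costs the same amount, because there the integrand is at most $\mathcal Pe^{-\eta^2}$. Thus

$$A_{nm}(k)=\alpha M_{n+\varepsilon}(k)+O(\mathcal Pe^{-X^2}),\qquad A^0_{nm}=M_n . \tag{11}$$

For negative $k$ the two electrons exchange roles. By Lemma 2, for $|k|\le4X/5$,

$$|A^0_{nm}|\le\mathcal Pe^{-k^2},\qquad |A_{nm}-A^0_{nm}|\le\mathcal Pe^{-(X-|k|)^2-k^2}. \tag{12}$$

The second bound also holds if either $\varphi$ in $A_{nm}$ is replaced by its Hermite function.

*Case (a).* Every term of (1) is nonnegative. We may therefore keep only $|k|\le4X/5$, and only the finitely many pairs with $F^0B^N_{nm}\ne0$, where $F^0=F(\xi_n,\xi_m)$. These pairs account for all of $\chi_b$.

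For $k_0\le k\le4X/5$, the Lipschitz condition costs a factor $e^{-C\varepsilon}$. Equations (7), (10) and (11) then give, for large $X$,

$$FA_{nm}^2\ \ge\ F^0M_n^2\,e^{\varepsilon[2\ln(qk)-C]}-\mathcal Pe^{-X^2}\ \ge\ F^0M_n^2\,(1+\varepsilon\ln X)-\mathcal Pe^{-X^2}. \tag{13}$$

The same holds for negative $k$ with the roles exchanged. The range $|k|\le k_0$ and the omitted bulk tail $|k|>4X/5$ together cost $O(e^{-3X^2/4})$, by (12).

For large $k$ we have $M_n^2\,\varepsilon\ge c\,e^{-2k^2-(X-k)^2}=c\,e^{-2X^2/3-3(k-X/3)^2}$. Integrating over $|k-X/3|\le1$ gives

$$\langle\Delta,K_X\Delta\rangle-\chi_b\ge c\,(\ln X)\,e^{-2X^2/3}.$$

*Case (b).* Now one electron may lie far above the window. Call a quantity negligible if it is $O(e^{-cX^2})$ with $c>2/5$.

States in the window satisfy $\|\Delta\varphi_{n,X\mp k}\|^2\le\mathcal Pe^{-2k^2/3}$. By Bessel's inequality, the range $|k|>4X/5$ is therefore negligible, both with and without the wall. Choose $m_0$ so that $\xi_m\ge\omega_D+2$ for $m>m_0$. By (12), the terms with $n,m\le m_0$ differ from their bulk values by $O(\mathcal Pe^{-2X^2/3})$. The remaining terms are

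$$2\sum_{n\le m_0}\int\frac{dk}{2\pi}\,\Phi(a)\,\langle f,R(a)f\rangle,\qquad R(a)=\sum_{m>m_0}\frac{|\varphi_{m,q'}\rangle\langle\varphi_{m,q'}|}{a+\xi_m(q')}, \tag{14}$$

where $f=\Delta\varphi_{n,q}$ and $a=\xi_n(q)$, and $k$ now takes both signs.

We first replace $R$ by its whole-line counterpart $R^0$. For fixed $f$, the difference $\langle f,(R-R^0)f\rangle$ is analytic in $|a|\le\omega_D+1$. It is thus enough to bound it on a circle $|a|=r$, with $\omega_D<r<\omega_D+1$, that avoids all the points $-\xi_m$.

On this circle we may restore the terms $m\le m_0$, at a cost $\mathcal Pe^{-2X^2/3}$ by (12). We are then comparing two full resolvents. With $\nu=\mu-\frac12-a$, their kernels on the half-line differ by

$$\frac{\Gamma(-\nu)}{\sqrt\pi}\,\frac{D_\nu(\sqrt2q')}{D_\nu(-\sqrt2q')}\,D_\nu\big(\sqrt2(x-q')\big)\,D_\nu\big(\sqrt2(x'-q')\big).$$

The prefactor is at most $\mathcal Pe^{-q'^2}$. The overlap of $f$ with $D_\nu$ is at most $\mathcal Pe^{-k^2}$ for $k\le0$, and at most $\mathcal Pe^{k^2}$ for $k\ge0$. In both cases the total is $O(\mathcal Pe^{-2X^2/3})$, so the replacement is negligible.

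Next we compare $f$ with $f^0=\psi_N(\eta)h_n(\eta+k)$. We have $0\le R^0\le1$ and $\partial_aR^0=-(R^0)^2$, and $\|f^0\|\le\mathcal Pe^{-k^2/3}$. By (8), $\|f-f^0\|$ is at most $\mathcal Pe^{-X^2}$ for $k\le0$, and at most $\mathcal Pe^{-q^2-k^2/3}$ for $k\ge0$. Since

$$q^2+\tfrac23k^2=\tfrac25X^2+\tfrac53\big(k-\tfrac35X\big)^2,$$

the range $k\le X/2$ gives a negligible change.

Let $X/2\le k\le4X/5$. On the interval $-2k/3\le\eta\le0$, which surrounds the peak of $f^0$ at $\eta\simeq-k/3$, Eqs. (5) and (7) give $f/f^0=e^{\varepsilon[\ln(qk)+O(1)]}$. Hence

$$f=[1+\varepsilon\ln(qk)]\,f^0+\varepsilon f^1 .$$

Here $|f^1|\le C|f^0|$ on the interval. Outside it, $f^0$ and $f^1$ have norms at most $\mathcal Pe^{-k^2/2}$, by (8), whereas $\|f^0\|^2\asymp k^{2N+2n}e^{-2k^2/3}$.

Let $\mathcal H^0$ be the whole-line oscillator centered at $q'$. Operator monotonicity of the inverse gives

$$R^0\le C(1+\mathcal H^0)^{-1}\le C\big[1+\tfrac12(\eta-k)^2\big]^{-1}.$$

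Both $\sigma=\langle f^0,R^0f^0\rangle$ and $\langle f^1,R^0f^1\rangle$ are therefore at most $C\|f^0\|^2/k^2$. Conversely, the components of $f^0$ with $m\le m_0$ are only $O(\mathcal Pe^{-k^2})$, and $\langle f^0,\mathcal H^0f^0\rangle\le Ck^2\|f^0\|^2$. Jensen's inequality then gives $\sigma\ge c\|f^0\|^2/k^2$.

By the Schwarz inequality, the integrand of (14) thus exceeds its bulk value by

$$\varepsilon\,\sigma\,[\,2\Phi(\xi_n)\ln(qk)+O(1)\,].$$

After integration over $k$, the two terms for level $n$ have sizes $\Phi(\xi_n)\ln X$ and $O(1)$, each multiplied by a positive quantity of order $X^{4n+2N-1}e^{-2X^2/5}$. Levels with $\xi_n\ge\omega_D$ contribute nothing. The highest remaining level dominates, and by hypothesis it has $\Phi(\xi_n)>0$. ∎

Both $\chi_b$ and the trial value $\langle\Delta,K_X\Delta\rangle$ depend continuously on $(H,T,\mu)$, by (9) and dominated convergence. So every point of the bulk phase boundary $g\chi_b=1$ that satisfies the hypotheses has a neighborhood in which $g\chi_s>1$. **Thus $H_{c3}>H_{c2}$, and a re-entrant lobe is preceded by a surface instability from whichever side it is approached.**

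Case (a) does not require $F$ to be symmetric, so it allows any Zeeman splitting. For smooth $w$ it also covers a three-dimensional half-space with the field parallel to the wall. There one replaces $F_B$ by

$$\int\frac{dp}{2\pi}\,F_B\big(a+\tfrac12(Q/2+p)^2,\ b+\tfrac12(Q/2-p)^2\big),$$

where $Q$ is the pair momentum along the field that is optimal in the bulk.

## The Re-entrant Regime

We return to two dimensions without Zeeman splitting. Fix a Landau level $n$ and its filling $(1+e^{-z})^{-1}$, so that $\mu=n+\frac12+zT$, and let $T\to0$. Write $\tau_1$ and $\Pi_1$ for $\tau$ and $\Pi$ at $T=1$, and put $\rho=\tau_1(z)/z$. For $z>0$ define

$$G(u)=\Pi_1(e^u-z,-z)-\rho,\qquad J_s(P)=\int_{-\infty}^\infty P(u)^2e^{-su}G(u)\,du\qquad(0<s<1),$$

$$s_n(z)=\inf\{s:\ J_s(P)>0\text{ for some real polynomial }P\text{ of degree}\le\min(n,1)\}. \tag{15}$$

With $E=e^u-z$ we have $G=[\tau_1(E)-\rho E]/(E-z)$. So $G>0$ for $u<\ln z$, where the edge state lies below the Fermi level, and $G<0$ for $u>\ln z$. It follows that $z^sJ_s(P)$ increases strictly with $s$ for each $P\ne0$.

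As $u\to-\infty$, $G$ is asymptotic to a positive multiple of $e^u$. As $u\to+\infty$, $G\to-\rho$. Hence $J_s(1)\to+\infty$ as $s\to1$, while $J_s$ is negative definite for small $s$. We conclude that $0<s_n<1$, that $J_s$ is negative definite for $s<s_n$, and that it takes a positive value for each $s>s_n$.

**Theorem 2.** *Let $w=1$ near zero. Use cutoff B, or cutoff Q with smooth $w$. As $T\to0$,*

$$\frac{\chi_s}{\chi_b}-1=T^{\,s_n(z)^2/2+o(1)}\quad(z>0),\qquad \frac{\chi_s}{\chi_b}-1\le T^{\,1-o(1)}\quad(z\le0).$$

*Proof.* Let $e(q)=\varepsilon_n(q)/T$ and $v^0=h_n(\eta+k)h_n(\eta-k)$. Define

$$\mathcal K_X=\int\frac{dk}{2\pi}\,\Pi_1\big(e(X-k)-z,\ e(X+k)-z\big)\,|v^0\rangle\langle v^0|,$$

and let $\mathcal K_\infty$ be the same operator with $e=0$.

*Step 1: reduction to $\mathcal K_X$.* We claim that, uniformly in $X$,

$$\|TK_X-\mathcal K_X\|\le T^{1-o(1)},\qquad \|TK_\infty-\mathcal K_\infty\|=O(T). \tag{16}$$

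The numerator of $F_Q-F_B$ is $w(a)[1-w(b)]\tau(a)+w(b)[1-w(a)]\tau(b)$. It vanishes on $a+b=0$ and near the origin. It is Lipschitz, uniformly in $T$, when $a$ and $b$ stay away from zero. Thus $F_Q-F_B$ is uniformly bounded, and by (9) we need only consider $F_B$.

By (3) and (8), terms involving a band above $n$ contribute $O(1)$ to $K_X$. Each band below $n$ crosses the Fermi level once, with nonzero slope, and contributes $O(\ln(1/T))$. In the bulk both kinds of term are $O(1)$.

In the $(n,n)$ term let $q_<=X-|k|$. The range $q_<\le q_0$ contributes $O(1)$. For $q_<>q_0$, fix a small $\theta>0$, and put $t=x-q$ and $t'=x-q'$. By (8), for $x>0$ the difference $|v_{nn}-v^0|$ is bounded by

$$C\exp\{-(1-\theta)\,[\,q^2+t|t|/2+t'^2/2\,]\}$$

plus the same expression with primed and unprimed variables exchanged.

The bracket is at least $q_<^2$. This is clear for $x\ge q$. On $0\le x\le q$ the bracket is linear in $x$, with end values $(q^2+q'^2)/2$ and $q^2+(q-q')^2/2$. For $x<0$ we have $v_{nn}=0$, and $|v^0|\le Ce^{-(1-\theta)q_<^2}$ directly.

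Interpolating with the bound $|v_{nn}|+|v^0|\le Ce^{-(\eta^2+k^2)/2}$ gives

$$\|v_{nn}-v^0\|\le C\,\varepsilon_n(q_<)^{1-2\theta}e^{-\theta k^2/2}.$$

Since $F_B\le C/[T+\varepsilon_n(q_<)]$, replacing $v_{nn}$ by $v^0$ costs $O(T^{-2\theta})$. Removing the factors $w$ afterwards costs $O(1)$. This proves (16).

*Step 2: the unperturbed operator.* The coefficients $B^N_{nn}$ vanish for odd $N$, and

$$(B^{2j}_{nn})^2=4^{-n}\binom{2j}{j}\binom{2n-2j}{n-j}.$$

This sequence is symmetric and strictly log-convex, so it is largest exactly at $j=0$ and $j=n$. The top eigenvalue of $\mathcal K_\infty$ is therefore $\lambda=\rho\binom{2n}{n}/(4^{n+1}\pi)$. Its eigenspace is $\mathcal E=\mathrm{span}(\psi_0,\psi_{2n})$, and it is separated from the rest of the spectrum by a fixed gap.

By (4), $\langle\Delta,v^0\rangle=p(k)e^{-k^2}$, where $p$ is an even polynomial of degree at most $2n$. Thus

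$$\langle\Delta,(\mathcal K_X-\mathcal K_\infty)\Delta\rangle=\frac1\pi\int_0^\infty\Lambda(k)\,p(k)^2e^{-2k^2}dk,\qquad \Lambda=\Pi_1\big(e(X-k)-z,\,e(X+k)-z\big)-\rho. \tag{17}$$

If $z\le0$, then $\Pi_1$ is a weighted mean of two values of $\tau_1(E)/E$ with $E\ge|z|$. Hence $\Lambda\le0$, and (16) proves the second assertion. From now on let $z>0$.

*Step 3: the scaling limit.* Define $q_*$ by $e(q_*)=1$, so that $q_*^2=[1+o(1)]\ln(1/T)$. Write

$$X=q_*+d,\qquad s=2d/q_*,\qquad k=d+\frac{u}{2q_*}.$$

Then $e^{-2k^2}=e^{-2d^2}e^{-su-u^2/2q_*^2}$, and $e^{-2d^2}=T^{s^2/2+o(1)}$. By (7), $e(X-k)\to e^u$ at fixed $u$. Since $\Pi_1$ is bounded and Lipschitz, (7) also gives

$$|\Lambda|\le C\min\{1,e(X-k)\},\qquad e(X-k)\le Ce^{[1-o(1)]u}\quad\text{for $u$ bounded above}. \tag{18}$$

Let $s$ lie in a compact subset of $(0,1)$. Then $e(X+k)\to0$ uniformly, so $\Lambda\to G(u)$.

For $\Delta\in\mathcal E$, the polynomial $p$ ranges over the span of $1$ and $H(k)=H_{2n}(\sqrt2k)$, where $H_{2n}$ is the Hermite polynomial. For $n\ge1$ we write

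$$p=c_0+2q_*c_1\,\frac{H(k)-H(d)}{H'(d)},$$

and for $n=0$ we set $c_1=0$. Then $p\to P(u)=c_0+c_1u$. The norms $\|\Delta\|$ and $|c_0|+|c_1|$ are comparable up to powers of $q_*$. By (18) and dominated convergence, uniformly in $s$,

$$\langle\Delta,(\mathcal K_X-\mathcal K_\infty)\Delta\rangle=\frac{e^{-2d^2}}{2\pi q_*}\,\big[J_s(P)+o(c_0^2+c_1^2)\big],\qquad \|\mathcal K_X-\mathcal K_\infty\|\le T^{s^2/2+o(1)}. \tag{19}$$

Taking any $s>s_n$ proves the lower bound in the theorem.

*Step 4: the upper bound.* Fix $0<s'<s''<s_n$, with $s'$ small.

For $s\ge s''$, the bound on $|\Lambda|$ in (18) decreases with $X$. Therefore $\|\mathcal K_X\|\le\lambda+T^{s''^2/2+o(1)}$.

For $s'\le s\le s''$, the form (19) is at most $-T^{s^2/2+o(1)}\|\Delta\|^2$ on $\mathcal E$. Because of the gap, mixing with $\mathcal E^\perp$ contributes only the square, $T^{s^2+o(1)}$. Thus $\|\mathcal K_X\|\le\lambda$.

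For $s\le s'$, including negative $s$, we show that (17) is nonpositive for every $p$. By (3) and (7) there is a constant $C_1$ such that $\Lambda\le-\rho/2$ for $k\ge k_1=d+C_1/q_*$. If $k_1\le0$ we are done. Otherwise put $\ell=1/(1+k_1)$ and $k=k_1+\ell r$, and let $I=\ell e^{-2k_1^2}\int_0^1p^2dr$.

The range $0\le r\le1$ contributes at most $-cI$ to (17), and the range $r>1$ is also negative. For $r<0$, Eq. (18) gives $|\Lambda|\le Ce^{-q_*\ell|r|}$. Since $p$ has bounded degree, $p^2\le C(1+|r|)^{4n}\int_0^1p^2dr$. So the range $r<0$ contributes at most

$$CI\int_0^\infty(1+r)^{4n}e^{-(q_*\ell-4)r}dr .$$

As $q_*\ell\ge2/s'-o(1)$, this is smaller than $cI$ when $s'$ is small enough.

Letting $s''\to s_n$ and using (16) completes the proof. ∎

At fixed filling, define $T_{c2}$ and $T_{c3}$ as the highest temperatures, below a fixed small $T_0$, at which $g\chi_b\ge1$ and $g\chi_s\ge1$ respectively. Since $T\chi_b=\lambda+O(T)$, we recover the known bulk result $T_{c2}=\lambda g\,[1+O(g)]$ [9,10]. Theorem 2 then gives, as $g\to0$,

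$$\frac{T_{c3}}{T_{c2}}-1=g^{\,s_n(z)^2/2+o(1)}\quad(z>0),\qquad \frac{T_{c3}}{T_{c2}}-1\le g^{\,1-o(1)}\quad(z\le0). \tag{20}$$

## The Self-Consistent Sheath

**Theorem 3.** *Use cutoff B, and let $g\chi(X)>1$. Then the nonlinear BdG equations have a self-consistent solution $e^{2iXy}\Delta(x)$ with $\Delta\ne0$. Its free energy is below that of the normal state, and $|\Delta(x)|\le Cx^2e^{-x^2/2}$. By Theorem 1, such a solution exists throughout the nonempty range $1/\chi_s<g<1/\chi_b$, where the normal bulk is stable against small pair potentials.*

*Proof.* Both electrons lie in the window only for finitely many $(n,m)$ and for $k$ in a bounded interval. Put $\tilde\varphi_{n,q}=w(\xi_n(q))^{1/2}\varphi_{n,q}$. For real $\Delta\in L^2(0,\infty)$, the interacting part of the BdG Hamiltonian splits into the finite matrices

$$\mathsf H_k(\Delta)=\begin{pmatrix}\mathrm{diag}\,\xi_n(X-k)&W\\W^T&-\mathrm{diag}\,\xi_m(X+k)\end{pmatrix},\qquad W_{nm}=\int_0^\infty\Delta\,\tilde\varphi_{n,X-k}\,\tilde\varphi_{m,X+k}\,dx .$$

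With $\Psi(E)=T\ln\cosh(E/2T)$, the free energy per unit length, relative to the normal state, is

$$\Omega(\Delta)=\frac{\|\Delta\|^2}{g}-\int\frac{dk}{2\pi}\,\mathrm{Tr}\big[\Psi(\mathsf H_k(\Delta))-\Psi(\mathsf H_k(0))\big].$$

Since $|\Psi'|\le\frac12$, we have $\Omega\ge\|\Delta\|^2/g-C\|\Delta\|$. The entries $W_{nm}$ are weakly continuous in $\Delta$, so by dominated convergence $\Omega$ is weakly lower semicontinuous. Hence $\Omega$ has a minimizer.

Second-order perturbation theory gives

$$\Omega(\delta\Delta)=\delta^2\big[\|\Delta\|^2/g-\langle\Delta,K_X\Delta\rangle\big]+o(\delta^2).$$

The minimum is therefore negative, and the minimizer is nonzero. Its Euler–Lagrange equation is the gap equation,

$$\Delta(x)=g\int\frac{dk}{2\pi}\sum_{n,m}[\tau(\mathsf H_k)]^{12}_{nm}\,\tilde\varphi_{n,X-k}(x)\,\tilde\varphi_{m,X+k}(x).$$

Each $\tilde\varphi$ here has a bounded orbit center and is at most $Cxe^{-x^2/4}$, which gives the stated bound. ∎

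The solution is tied to the wall. By (8) and dominated convergence, $\chi(X)\to\chi_b$ as $X\to\infty$, so for $g\chi_b<1$ no instability occurs at distant orbit centers.

## Discussion of Results

The proofs exhibit two ways in which edge states favor pairing. The first is geometric. The wall raises the energy of the nearer electron by $\varepsilon$, but it also pushes that electron toward its partner. The resulting gain in overlap is of order $\varepsilon\ln X$, as Eq. (13) shows, and far from the wall it always outweighs a cost of order $\varepsilon$.

The second mechanism operates when the Landau level lies just below the Fermi energy. The wall then lifts the level toward resonance. This produces the fractional power in (20), which does not depend on the cutoff. The re-entrant lobes are thus strongly asymmetric at the surface, although they are symmetric about half filling in the bulk to leading order.

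The exponent $s_n^2/2$ tends to $1/2$ as $z\to0^+$, since the positive part of $G$ then disappears. As $z\to\infty$, put $x=e^u/z$. Then $G/\rho$ tends to $x/(2-x)$ for $x<1$, and to $-1$ for $x>1$. Hence $s_0$ tends to the root of

$$\sum_{j\ge0}\frac{2^{-j-1}}{j+1-s}=\frac1s ,$$

which lies between $0.62$ and $0.63$. Since $s_n\le s_0$, the exponent for a nearly full level is below $1/5$.

The results have the following limits.

* Theorem 1 covers the regime of Ref. [5], where $\hbar\omega_c=0.23$ meV and $\hbar\omega_D=15$ meV, but it is a strict inequality and not a useful estimate in low fields. Its bound relies on a finite Debye window and is far smaller than the quasiclassical enhancement [3,4].
* For cutoff Q we have not proved the strict inequality at fixed $T$ when the highest level in the window lies at or below the Fermi energy, nor have we constructed the nonlinear solution.
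* We neglect screening of the applied field.
* Critical fields are defined by linear instability, so a first-order bulk transition is not excluded in general. It is excluded for cutoff B with a single level in the window. There the bulk energies have the form $(\xi_n^2+|W|^2)^{1/2}$, and $\Psi(\sqrt x)$ is concave, so the normal bulk is the global minimum for $g\chi_b\le1$.

## References

[1] D. Saint-James and P. G. de Gennes, Phys. Lett. **7**, 306 (1963).

[2] A. A. Abrikosov, Sov. Phys. JETP **20**, 480 (1965).

[3] C.-R. Hu and V. Korenman, Phys. Rev. **178**, 684 (1969).

[4] H.-Y. Xie, V. G. Kogan, M. Khodas, and A. Levchenko, Phys. Rev. B **96**, 104516 (2017).

[5] R. J. Troy and A. T. Dorsey, Phys. Rev. B **51**, 11728 (1995); arXiv:cond-mat/9411099.

[6] A. Samoilenka and E. Babaev, Phys. Rev. B **101**, 134512 (2020); arXiv:2011.09519.

[7] C. Hainzl, B. Roos, and R. Seiringer, *Boundary superconductivity in the BCS model*, arXiv:2201.08090.

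[8] B. Roos and R. Seiringer, *BCS critical temperature on half-spaces*, arXiv:2306.05824.

[9] M. Rasolt and Z. Tešanović, Rev. Mod. Phys. **64**, 709 (1992).

[10] A. H. MacDonald, H. Akera, and M. R. Norman, *Quantum mechanics and superconductivity in a magnetic field*, arXiv:cond-mat/9211019.

[11] K. W. Song and A. E. Koshelev, Phys. Rev. B **95**, 174503 (2017).

[12] S. De Bièvre and J. V. Pulé, *Propagating edge states for a magnetic Hamiltonian*, arXiv:math-ph/9903034.

[13] P. D. Hislop, N. Popoff, and E. Soccorsi, *Characterization of bulk states in one-edge quantum Hall systems*, arXiv:1402.4574.

[14] S. Fournais and B. Helffer, *Spectral Methods in Surface Superconductivity* (Birkhäuser, Boston, 2010).

[15] *NIST Digital Library of Mathematical Functions*, Chap. 12.
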